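\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\Mit}{\mathfrak M}

\title{Trapping and limiting distributions for random walks in single-file dynamic random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A one-dimensional random walk in a static random environment can be transient with zero speed, and can have subdiffusive or non-Gaussian fluctuations. Cooling random environments retain some of these effects because their dynamics slows down with time. We show that all of these effects also occur for uniformly elliptic nearest-neighbor walks driven by local particle systems that are stationary and mixing in time.

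For the symmetric exclusion process with two species that cannot overtake each other, the speed of the walk vanishes on an explicit interval of compositions. On an explicit subinterval the walk converges to a fractional Brownian motion of index $1/4$. On another open set of parameters it is transient and grows like a power of time smaller than one. For the hard-point gas we determine the limiting distribution for every value $\kappa\in[0,2]$ of the static exponent. The walk is transient if and only if $\kappa>1/2$, and the limits are Gaussian, Mittag-Leffler or stable, except at $\kappa=1/2$, where the limit is the sum of independent Gaussian and Mittag-Leffler random variables.
\end{abstract}

\section{Introduction}

The anomalous behavior of one-dimensional random walks in random environments (RWRE) is caused by traps: stretches of length of order $\log t$ which hold the walk for a time $t$. A basic question about \emph{dynamic} random environments is whether this behavior can survive when the environment evolves.

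Random walks in cooling random environments were introduced by Avena and den Hollander \cite{AdH} as a tractable approach to this question. There the whole environment is resampled along a prescribed sequence of times. If the sequence is sparse enough, then limiting distributions built from the Sinai--Kesten, stable and Mittag-Leffler laws appear; see \cite{ACdCdH}, \cite{ACP} and the paper of da Costa, Peterson and Xie \cite{dCPX}, respectively, and the survey \cite{AdC}. Such an environment is not stationary, however. It stays frozen for longer and longer periods.

For stationary particle systems the known results point the other way. The benchmark is the symmetric simple exclusion process. Simulations led Avena and Thomann \cite{AT} to conjecture that slow exclusion dynamics produces an interval of densities with zero speed, as well as anomalous fluctuations. Conchon-Kerjan, Kious and Rodriguez \cite{CKR} proved instead that the speed vanishes for at most one density. By \cite{HKT}, a diffusive central limit theorem holds at all other densities. Anomalous limits are known when the rates are rescaled with the time horizon \cite{JM}, and for a non-stationary potential solving the heat equation \cite{HS}. Whether trapping can produce anomalous fluctuations in a dynamic environment is raised as an open problem in \cite{BHKT}.

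In this paper we show that it can, and that transience with zero speed occurs as well. We are not aware of an earlier example of the latter for a uniformly elliptic walk on a mixing particle system with local dynamics. Our environments are \emph{single-file} systems, whose particles carry marks and never overtake each other. Every site forgets its past, but the order of the marks is conserved. A trap is therefore moved and stretched rather than destroyed. The walk is not carried by the particles and does not affect them, so it has to be shown that a trap which is constantly deforming still holds it.

We first recall the static results that we use, and then introduce the environments and state our theorems.

\subsection{RWRE}

Let $(\omega(k))_{k\in\Z}$ be i.i.d., with a non-degenerate law $\alpha$ supported on a compact subset of $(0,1)$. Put $\rho_k=(1-\omega(k))/\omega(k)$ and write $\langle\cdot\rangle$ for expectation under $\alpha$. The RWRE $(Z_n)_{n\ge0}$ starts at $0$ and steps from $k$ to $k+1$ with probability $\omega(k)$, and to $k-1$ otherwise. Following \cite{dCPX}, we call $\alpha$ \emph{$\kappa$-regular}, for $\kappa>0$, if $\langle\log\rho_0\rangle<0$, $\langle\rho_0^\kappa\rangle=1$ and $\log\rho_0$ is non-lattice. We call it $0$-regular if $\langle\log\rho_0\rangle=0$. Let $T_K$ be the hitting time of $K$, and let $\Rightarrow$ denote convergence in distribution under the annealed law.

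\begin{theorem}[\cite{Sol,KKS,DR,FGP}]\label{thm:static}
Let $\alpha$ be $\kappa$-regular.
\begin{enumerate}
\item[(i)] Almost surely $Z_n/n\to v$, where $v=0$ if and only if $\kappa\le1$, and $\max_{k\le n}|Z_k|=n^{\min(\kappa,1)+o(1)}$. If $\kappa>0$, then almost surely $Z_n\to\infty$ and $\max_{k\le n}Z_k-Z_n=O(\log n)$.
\item[(ii)] If $\kappa\in(0,1)$, then $T_K/K^{1/\kappa}$ converges in distribution to a positive stable law, and $Z_n/n^\kappa\Rightarrow\Mit_\kappa$, a Mittag-Leffler random variable.
\item[(iii)] If $\kappa\in[1,2]$, then there are sequences $a_n$ and $d_n$ with $d_n/\sqrt n\to\infty$ such that $(Z_n-a_n)/d_n\Rightarrow\mathcal S_\kappa$, a non-degenerate $\kappa$-stable random variable.
\end{enumerate}
\end{theorem}

For $\kappa>0$, the almost sure growth rate in (i) follows by Borel--Cantelli from the slowdown and speedup estimates of \cite{FGP}. The bound on backtracking follows from the exponential tails of the regeneration distances, recalled in \cite[Section 1.4]{dCPX}.

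\subsection{Single-file environments}

Particles live on the edges of $\Z$, with at most one on each edge. Initially the edges are occupied independently with probability $\theta\in(0,1)$. To \emph{update} a vertex $x$ means the following: if exactly one of the two edges at $x$ is occupied, its particle moves to the other edge, and otherwise nothing happens. We consider two schedules.
\begin{itemize}
\item In the \textbf{exclusion process}, the vertices are updated at the times of independent Poisson processes of rate $\gamma>0$.
\item In the \textbf{hard-point gas}, time is discrete, and between times $n$ and $n+1$ all vertices $x$ with $x+n$ even are updated.
\end{itemize}
Number the particles from left to right, so that particle $0$ is initially the first one to the left of the origin. The \emph{label} $h_t(x)$ of a vertex $x$ is the number of the first particle to its left at time $t$. The particles carry i.i.d.\ marks, which are independent of their motion and never change. The hard-point gas with two marks is the reversible cellular automaton of \cite{MKP}. Fluctuations of the transported charge in single-file systems are studied in \cite{KSPPI}.

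\begin{proposition}\label{prop:mix}
Consider the process formed by the occupation variables of the edges and, at each vertex $x$, the mark of particle $h_t(x)$. For either schedule it is invariant under space-time shifts (those preserving the parity of $x+n$, for the hard-point gas), and it is mixing under time shifts.
\end{proposition}

\subsubsection{Results for the two-species exclusion process}

Here the mark of particle $k$ is a charge $c_k$, equal to $-1$ with probability $q\in(0,1)$ and to $+1$ otherwise. Let $\sigma_t(e)\in\{-1,0,1\}$ be the charge on the edge $e$. Then $\sigma$ is a nearest-neighbor interacting particle system, started from a reversible product measure.

Fix $b\in(0,1)$. Given $\sigma$, the walk $(X_t)_{t\ge0}$ starts at $0$, and for $d=\pm1$ it jumps from $x$ to $x+d$ at rate
\[
\begin{cases} b&\text{if }\sigma_t(\{x,x+d\})=-d,\\ 1&\text{otherwise.}\end{cases}
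\]
Thus a particle slows down the jumps which go against its charge. We write $\PP$ for the annealed law. Reflection exchanges $q$ and $1-q$, so we assume that $q\le1/2$. Put
\begin{equation}\label{eq:kappa}
\lambda=\frac{1+\gamma}{b+\gamma},\qquad \kappa_*=\frac{\log(1/q)}{\log\lambda},
\end{equation}
and let $Y_k(t)$ be the right endpoint of the edge occupied by particle $k$.

\begin{theorem}[\textbf{Zero speed and subdiffusivity}]\label{thm:trap}
For all values of the parameters, $\PP$-almost surely
\begin{equation}\label{eq:upper}
\sup_{u\le t}|X_u-Y_0(u)|\le t^{\kappa_*+o(1)}.
\end{equation}
If $\kappa_*<1$, then $X_t/t\to0$ almost surely. If $\kappa_*<1/4$, then $X$ is almost surely recurrent, and as $T\to\infty$
\[
\big(T^{-1/4}X_{Tt}\big)_{t\in[0,1]}\Rightarrow \Big(\frac{2(1-\theta)}{\theta}\sqrt{\frac\gamma\pi}\,\Big)^{1/2}\,\mathbb B_{1/4}
\]
in the uniform topology, where $\mathbb B_{1/4}$ is a standard fractional Brownian motion with Hurst index $1/4$.
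\end{theorem}

\begin{remark}
Taking reflection into account, the speed vanishes for all $q\in(\lambda^{-1},1-\lambda^{-1})$. The fractional Brownian limit holds for all $q\in(\lambda^{-1/4},1-\lambda^{-1/4})$. These intervals are non-empty when $\lambda>2$ and $\lambda>16$, respectively, and they do not depend on $\theta$. In the second interval the walk is recurrent even if the charges are biased.
\end{remark}

The next theorem shows that $\kappa_*$ is asymptotically the correct exponent for strong charges. It gives a transient phase with zero speed.

\begin{theorem}[\textbf{Transience with zero speed}]\label{thm:trans}
For all $\theta,\e\in(0,1)$ there is a $b_0>0$ with the following property. If $b<b_0$, $b^2\le\gamma\le b$ and $\e\le\kappa_*\le1$, then $\PP$-almost surely
\begin{equation}\label{eq:two}
t^{\kappa_*-\e-o(1)}\le X_t-Y_0(t)\le t^{\kappa_*+o(1)}.
\end{equation}
If moreover $\frac14+\e<\kappa_*<1$, then the same bounds hold for $X_t$. In particular, $X_t\to+\infty$ and $X_t/t\to0$ almost surely.
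\end{theorem}

There is no formula here like the static one for hitting probabilities. Particles jump over the walk regardless of their charge, and the gaps between them are unbounded and relax slowly. For Theorem \ref{thm:trap} we use the following substitute. Inside a run of negative charges, $\lambda^{-h_t(x)}$ is a supersolution of the joint forward equation of the walk and the particles, whatever the gaps are. Exponentials of a height function are familiar from G\"artner's transform \cite{Gar}; what matters here is that the error term has a sign.

Theorem \ref{thm:trans} is the hardest part of the paper. The supersolution controls backtracking only through runs of equal charges, and runs long enough to hold the walk until time $t$ are a power of $t$ apart. We cross the stretches between them by a renormalization, in which the walk makes repeated attempts while a run of positive charges guards it from behind. Multiscale arguments for time-independent obstacles go back at least to \cite{BDS}, and our recursion is of the type studied by Derrida and Retaux \cite{DeR}.

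\subsubsection{Results for the hard-point gas}

Here particle $k$ carries the mark $\omega(k)$, with law $\alpha$, and we put $\omega_n(x)=\omega(h_n(x))$. The occupation variables and the field $\omega_n$ evolve by a nearest-neighbor rule: when a particle passes over $x$, the vertex $x$ copies the value of its neighbor on the side from which the particle came. Given the environment, $(X_n)_{n\ge0}$ starts at $0$, and from $x$ at time $n$ it steps to $x+1$ with probability $\omega_n(x)$ and to $x-1$ otherwise. We again write $\PP$ for the annealed law.

\begin{theorem}[\textbf{Limiting distributions}]\label{thm:gas}
Let $\alpha$ be $\kappa$-regular. Almost surely $X_n/n\to v$, with $v$ as in Theorem \ref{thm:static}. The walk is almost surely transient to the right if $\kappa>1/2$, and almost surely recurrent if $\kappa\le1/2$. Moreover, with $\varsigma^2=(1-\theta)/\theta$,
\begin{align*}
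X_n/\sqrt n&\Rightarrow\varsigma\Phi&&\text{if }0\le\kappa<1/2,\\
X_n/\sqrt n&\Rightarrow\theta^{-1/2}\Mit_{1/2}+\varsigma\Phi&&\text{if }\kappa=1/2,\\
X_n/n^\kappa&\Rightarrow\theta^{\kappa-1}\Mit_\kappa&&\text{if }1/2<\kappa<1,\\
(\theta X_n-a_{\lfloor\theta n\rfloor})/d_{\lfloor\theta n\rfloor}&\Rightarrow\mathcal S_\kappa&&\text{if }1\le\kappa\le2,
\end{align*}
where $\Phi$ is a standard Gaussian random variable independent of $\Mit_{1/2}$.
\end{theorem}

\begin{remark}
Sums of Gaussian and Mittag-Leffler random variables were found for cooling environments in \cite{dCPX}, where they arise along subsequences of times. Here they are limits of the full sequence, in a stationary environment. Theorem \ref{thm:gas} rests on an exact reduction to the static walk (Lemma \ref{lem:fresh}), and its proof is much shorter than that of Theorem \ref{thm:trans}.
\end{remark}

\subsection{Future work}

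Our results leave the following questions open.
\begin{itemize}
\item For the two-species exclusion process we do not identify the exact exponent or the limiting distribution in the transient phase. We expect a Mittag-Leffler limit.
\item We do not know whether an interval of zero speed exists for all $b<1$ and $\gamma>0$. Our proof needs $\lambda>2$, because it uses only runs of equal charges.
\item Our arguments depend on the conserved order of the marks. They do not determine the fluctuations of the walk on the one-species exclusion process at its critical density, a problem posed in \cite{CKR}.
\end{itemize}

\subsection{Notation}\label{sec:notation}

The following notation and facts concern the two-species exclusion process.

\medskip\noindent\textbf{Monotonicity.} Give each directed edge a rate one Poisson process of arrows. An arrow which points against the charge on its edge is kept with probability $b$, and all other arrows are kept. Walks follow the kept arrows, so two walks cannot cross, and they merge when they meet. The label of a walk is $\ell_t=h_t(X_t)$. The \emph{walk from $(k,t)$} is the one started at time $t$ from $Y_k(t)$, the leftmost vertex with label $k$. Any walk with $\ell_t\ge k$ stays weakly to the right of it. We write $P^\sigma$ for the quenched law, given the whole evolution of the environment.

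\medskip\noindent\textbf{Gaps.} Let $g_k(t)=Y_{k+1}(t)-Y_k(t)-1$. The gaps form a zero-range process: each non-zero gap passes one unit to each neighbor at rate $\gamma$. Let $\PP^\circ$ be the law under which $Y_0(0)=0$ and the initial gaps are i.i.d.\ with $\PP^\circ(g_k=j)=\theta(1-\theta)^j$. Under $\PP^\circ$ the gap process is stationary and reversible. We write $\PP^\circ_c$ when the charges $c$ are fixed.

The law of the gaps under $\PP$ has density $\theta(g_0(0)+1)$ with respect to their law under $\PP^\circ$. Hence a $\PP^\circ$-almost sure statement about the gaps and the labels of the walks from $(0,0)$ and $(1,0)$ also holds $\PP$-almost surely. Under $\PP$, the walk $X$ lies between these two walks.

\medskip\noindent\textbf{The tagged particle.} By Peligrad and Sethuraman \cite[Corollary 4.3]{PS}, who extend a theorem of Arratia \cite{Arr}, the convergence in Theorem \ref{thm:trap} holds with $Y_0$ in place of $X$. (They take $\gamma=1/2$.) Their moment bounds for the current and their comparison of the current with the tagged particle \cite[Lemma 3.2 and Proposition 4.1]{PS} give, by Borel--Cantelli,
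\begin{equation}\label{eq:tag}
|Y_0(t)|\le t^{1/4+o(1)}\qquad\PP\text{-almost surely.}
\end{equation}

\section{Trapping in the two-species exclusion process}

\subsection{Runs of equal charges}

\begin{lemma}\label{lem:barrier}
Fix the charges $c$, integers $k$ and $n\ge1$, and times $u,t\ge0$.
\begin{enumerate}
\item[(i)] If $c_{k+1}=\dots=c_{k+n}=-1$ and $k'\le k$, then the walk from $(k',u)$ reaches label $k+n$ by time $u+t$ with $\PP^\circ_c$-probability at most $(1+\gamma)t\lambda^{-n}$.
\item[(ii)] If $c_{k-n+1}=\dots=c_k=+1$ and $k'\ge k$, then the same bound holds for the probability that it reaches label $k-n$ by time $u+t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By stationarity we may take $u=0$. We prove (i) for an arbitrary starting vertex of label $k'$, chosen as a function of the initial configuration. Then (ii) follows by reflection.

Freeze the particles $-R$ and $R$, and suppress the jumps of the walk across them. In any bounded space-time region this system agrees with the original one once $R$ is large. It is therefore enough to prove the bound for all large $R$. Translate so that $Y_{-R}=0$, and condition on $Y_R$. The configuration $y$ of the particles in between is then a finite Markov chain with symmetric rates. It is uniformly distributed at all times, because i.i.d.\ geometric variables conditioned on their sum are uniform.

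Kill the walk when its label reaches $k+n$. Let $f_t(y,x)$ be the conditional probability, given that the configuration at time $t$ is $y$, that the walk is alive and at $x$. Call $(y,x)$ \emph{interior} if the label $j$ of $x$ in $y$ satisfies $k<j<k+n$. At interior states the forward equation is $\partial_tf_t=\mathcal Af_t$, where
\[
\mathcal Af(y,x)=\gamma\sum_{y'\sim y}\big(f(y',x)-f(y,x)\big)+\sum_{x'=x\pm1}\big(r_y(x',x)f(y,x')-r_y(x,x')f(y,x)\big).
\]
Here $y'\sim y$ means that $y'$ is obtained by one particle move, and $r_y$ denotes the jump rates of the walk.

Let $\varphi(y,x)=\lambda^{-(j-k)}$, where $j$ is the label of $x$. At an interior state, particles $j$ and $j+1$ both have charge $-1$. Empty edges contribute nothing to $\mathcal A\varphi$, and only the update at $x$ can change the label of $x$. Hence
\[
\frac{\mathcal A\varphi}{\varphi}(y,x)=
\begin{cases}
0&\text{if both edges at $x$ are empty},\\
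(b\lambda-1)+\gamma(\lambda-1)&\text{if only the left edge is occupied},\\
(\lambda^{-1}-b)+\gamma(\lambda^{-1}-1)&\text{if only the right edge is occupied},\\
(b\lambda-1)+(\lambda^{-1}-b)&\text{if both edges are occupied}.
\end{cases}
\]
By \eqref{eq:kappa} the second and third expressions vanish. The fourth therefore equals $-\gamma(\lambda-1)^2/\lambda$. Thus $\mathcal A\varphi\le0$ at all interior states.

Each transition changes the label by at most one. We have $f_t\le1=\varphi$ at label $k$ and $f_t=0$ at label $k+n$, and $f_0=0$ at interior states. Since $\mathcal A$ has non-negative off-diagonal entries, the comparison principle gives $f_t\le\varphi$ at the labels $k,\dots,k+n-1$. The walk can be killed only from the vertex $Y_{k+n}-1$, and at rate at most $b+\gamma$. So it is killed by time $t$ with probability at most $t(b+\gamma)\lambda^{-(n-1)}=(1+\gamma)t\lambda^{-n}$.
\end{proof}

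\subsection{Proofs of Theorem \ref{thm:trap} and Proposition \ref{prop:mix}}

\begin{proof}[Proof of Theorem \ref{thm:trap}]
Fix $\e>0$. For $t\in\{2,4,8,\dots\}$ put
\[
n=\lceil(1+\e)\log t/\log\lambda\rceil,\qquad K=\lceil t^{(1+2\e)\kappa_*}\rceil .
\]
The probability that the particles $2,\dots,K$ contain no run of $n$ negative charges is at most $(1-q^n)^{\lfloor(K-1)/n\rfloor}$. This is summable along our sequence of times, because $q^n\ge q\,t^{-(1+\e)\kappa_*}$. As $q\le1/2$, the same bound applies to runs of $n$ positive charges among the particles $-K+1,\dots,0$.

Suppose that both runs exist. By Lemma \ref{lem:barrier}, the probability that by time $t$ the walk from $(1,0)$ reaches label $K$, or the walk from $(0,0)$ reaches label $-K$, is at most $2(1+\gamma)t^{-\e}$. By Borel--Cantelli and Section \ref{sec:notation}, the label of $X$ satisfies $\sup_{u\le t}|\ell_u|\le t^{\kappa_*+o(1)}$, $\PP$-almost surely.

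Under $\PP^\circ$ each gap is geometric at integer times, and its number of changes in a unit of time is dominated by a Poisson variable of mean $4\gamma$. So almost surely, for large $t$, we have $g_k(u)\le\log^2t$ for all $u\le t$ and $|k|\le t^{\kappa_*+1}$. Then $|X_u-Y_0(u)|\le(|\ell_u|+1)(1+\log^2t)$ for $u\le t$, which proves \eqref{eq:upper}.

If $\kappa_*<1$, then \eqref{eq:upper} and \eqref{eq:tag} show that the speed is zero. If $\kappa_*<1/4$, then by \eqref{eq:upper} the processes $X$ and $Y_0$ have the same scaling limit. The limit almost surely takes both signs on $[0,1]$. Hence $X$ is almost surely unbounded above and below, and so it is recurrent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mix}]
An update exchanges two occupation variables, so the occupation process is stationary. A space-time shift changes the numbering of the particles by an amount which is independent of the marks. Thus the marked process is stationary too.

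Let $F$ and $G$ be bounded local functions, evaluated at times $0$ and $t$ respectively. Given the motion of the particles, they depend on the marks of particles whose numbers are within a bounded distance of $0$ and of $h_t(0)$. Now $|h_t(0)|\to\infty$ in probability. For the exclusion process this follows from the central limit theorem for the current \cite{PS}. For the hard-point gas, $h_{2n}(0)$ is the difference of two independent Binomial$(n,\theta)$ variables. So with probability tending to one, $F$ and $G$ are conditionally independent.

Their conditional means are local functions of the occupation variables, and the covariance of these tends to zero. For the exclusion process this is a standard consequence of self-duality \cite[Chapter VIII]{Lig}. For the hard-point gas the two functions depend on disjoint sets of initial occupation variables when $t$ is large.
\end{proof}

\section{Transience in the two-species exclusion process}

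We will deduce Theorem \ref{thm:trans} from the following statement.

\begin{proposition}\label{prop:lower}
Fix $\theta,s\in(0,1)$ and $\delta\in(0,1/2)$. If $b$ is small enough, $b^2\le\gamma\le b$ and $q\le b^{s+\delta}$, then the walk from $(0,0)$ satisfies $\ell_t\ge t^{s-\delta}$ for all large $t$, $\PP^\circ$-almost surely.
\end{proposition}

Throughout this section we assume these bounds on $\gamma$ and $q$. We take $b$ small in terms of $\theta$, $s$ and $\delta$ only. Put $\beta=\log(1/b)$ and $L_0=\lceil1/b\rceil$. Then $\lambda\ge1/(2b)\ge L_0^{1/2}$.

\subsection{The cost of a crossing}

Fix the charges $c$. For labels $k\le l$ and an integer $\tau\ge1$, define
\[
W(k,l;t,\tau)=-\log P^\sigma\big(\text{the walk from $(k,t)$ has label at least $l$ at time $t+\tau$}\big).
\]
The \emph{cost} of this crossing is $H(k,l;\tau)=\E^\circ_c[W(k,l;t,\tau)]$. It does not depend on $t$, since the gap process is stationary. By monotonicity, $W$ is non-increasing in $k$ and non-decreasing in $l$. Together with the Markov property, monotonicity also gives
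\begin{equation}\label{eq:sub}
W(k,m;t,\tau+\tau')\le W(k,l;t,\tau)+W(l,m;t+\tau,\tau').
\end{equation}
So the cost is subadditive, regardless of the correlations between the gaps.

\begin{lemma}\label{lem:crude}
There is a constant $C_0=C_0(\theta)$ such that
\[
H(k,k+1;1)\le C_0+\beta\ind_{c_{k+1}=-1},
\]
and such that $\|W(k,l;t,\tau)\|_2\le C_0\beta\tau$ whenever $l-k\le\tau$.
\end{lemma}

\begin{proof}
Let $D=(Y_{k+1}(t+1)-Y_k(t))_+$. The walk from $(k,t)$ has label at least $k+1$ at time $t+1$ if it makes $D$ jumps to the right and no others. This has quenched probability at least $e^{-2}b^D/D!$.

Let $N$ be the number of jumps attempted by particles $k$ and $k+1$ during $[t,t+1]$. If $N=0$, then all the jumps of the walk just described have rate one, except that the last has rate $b$ when $c_{k+1}=-1$. Therefore
\[
W(k,k+1;t,1)\le2+\log D!+\beta\ind_{c_{k+1}=-1}+\beta D\ind_{N\ge1}.
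\]
Now $D\le g_k(t)+1+N$, where $N$ is Poisson of mean $4\gamma$ and independent of $g_k(t)$. So $\E^\circ[D\ind_{N\ge1}]\le C\gamma$, and $\beta\gamma\le1$. This proves the first claim, and the second for $l=k+1$ and $\tau=1$. The general case follows from \eqref{eq:sub} and $W(k,k;t,1)\le W(k,k+1;t,1)$.
\end{proof}

The next lemma shows that the gaps are favorable for a crossing at many times.

\begin{lemma}\label{lem:many}
Let $L\ge L_0$, $l-k\le\tau\le L$ and $m\ge L^{26}$ be integers. Write $H=H(k,l;\tau)$ and $W_j=W(k,l;j\tau,\tau)$. With $\PP^\circ_c$-probability at least $1-e^{-L}$,
\[
\sum_{j=0}^{m-1}e^{-W_j}\ge mL^{-3}e^{-H}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:crude}, $H+1\le L^2/2$. Markov's inequality gives
\[
\PP^\circ_c(W_j\le H+1)\ge(H+1)^{-1}\ge2L^{-2}.
\]

We first replace this event by a local one. Put $M=L^3$. Consider the quenched probability that the walk from $(k,j\tau)$ keeps its label in $(k-M,k+M)$ for a time $\tau$ and then has label at least $l$. Let $G_j$ be the event that this probability is at least $e^{-H-2}$. On $G_j$ we have $W_j\le H+2$. The event $G_j$ is determined by the evolution of the gaps $g_i$, $|i-k|\le M$, during $[j\tau,(j+1)\tau]$.

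For the label to leave $(k-M,k+M)$, either particle $k$ or the walk must jump at least $M/2$ times. Each of these counts is dominated by a Poisson variable of mean $2L$, in the case of the walk also under $P^\sigma$. Such a variable is at least $M/2$ with probability at most $e^{-M}$. Since $e^{-H-1}-e^{-M}\ge e^{-H-2}$, we obtain $\PP^\circ_c(G_j)\ge2L^{-2}-e^{-M}$.

Construct the gap process from clocks attached to the particles. Take two initial configurations which agree for $|i-k|\le2M$. Their evolutions agree for $|i-k|\le M$ up to time $\tau$, unless the clocks of $M$ consecutive particles on one of the two sides ring in order. This has probability at most $2(2\gamma\tau)^M/M!\le e^{-M}$. Let $f(g)$ be the infimum of $\PP^\circ_c(G_0\mid g(0)=g')$ over all $g'$ which agree with $g$ for $|i-k|\le2M$. Then $f$ depends on $N=4M+1$ gaps, $\E^\circ f\ge L^{-2}$, and
\[
\PP^\circ_c\big(G_j\mid g(u),\,u\le j\tau\big)\ge f(g(j\tau)).
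\]

Apply Lemma \ref{lem:conc} with $x=L^{-2}/6$ and $r=L^6$. Since $\gamma\ge L^{-2}$, it shows that $\sum_{j<m}f(g(j\tau))\ge mL^{-2}/2$, except with probability at most $e^{-L}/2$. Moreover,
\[
\exp\Big\{\sum_{j<n}\big(\tfrac12f(g(j\tau))-\ind_{G_j}\big)\Big\},\qquad n\ge0,
\]
is a supermartingale. So, outside a further event of probability at most $\exp(-mL^{-2}/8)$, at least $mL^{-2}/8$ of the events $G_j$ occur. Each of them contributes at least $e^{-H-2}$ to the sum.
\end{proof}

Between two runs of positive charges, repeated attempts reduce the cost.

\begin{lemma}\label{lem:retry}
Let $L\ge L_0$ and $n$ be integers with $\lambda^n\ge L^{300}$. Let $k\le l$, and suppose that all charges in $(k-n,k]$ and in $(l,l+n]$ are positive. If $l-k+2n\le\tau\le L$, then
\[
\exp H(k,l;L^{27})\le1+L^{-1}\exp H(k-n,l+n;\tau).
\]
\end{lemma}

\begin{proof}
Put $T=L^{27}$, $m=L^{26}$ and $H=H(k-n,l+n;\tau)$. Let $W_j=W(k-n,l+n;j\tau,\tau)$ and $p=\sum_{j<m}e^{-W_j}$. Let $\zeta$ be the quenched probability that the walk from $(k,0)$ reaches label $k-n$ by time $T$. Let $\zeta_j$ be the quenched probability that the walk from $(l+n,(j+1)\tau)$ reaches label $l$ by time $T$. By Lemma \ref{lem:barrier}, the sum $a=\zeta+\sum_{j<m}\zeta_j$ has mean at most $2(m+1)TL^{-300}\le4L^{-247}$.

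Consider the walk from $(k,0)$, and let $A$ be the event that $\ell_{(j+1)\tau}\ge l+n$ for some $j<m$. For each $j$, with quenched probability at least $1-P^\sigma(A)-\zeta$, this has not happened for a smaller index and $\ell_{j\tau}\ge k-n$. Given that, it happens for the index $j$ with probability at least $e^{-W_j}$. Summing over $j$ gives $P^\sigma(A)\ge p\,(1-P^\sigma(A)-\zeta)$, that is,
\[
P^\sigma(A)\ge(1-\zeta)\,\frac p{1+p}.
\]
If $j$ is the first such index, then $\ell_T\ge l$ with conditional probability at least $1-\zeta_j$. Thus, when $a<1$,
\[
W(k,l;0,T)\le\log(1+1/p)-\log(1-a).
\]

By Lemma \ref{lem:many} and Markov's inequality, we have $p\ge L^{23}e^{-H}$ and $a\le L^{-2}$ outside an event of probability at most $L^{-200}$. On that event we use the Cauchy--Schwarz inequality and the bound $\|W(k,l;0,T)\|_2\le L^{28}$ from Lemma \ref{lem:crude}. Altogether,
\[
H(k,l;T)\le\log(1+L^{-23}e^H)+2L^{-2}+L^{-72}.
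\]
Since $H\ge0$ and $L$ is large, the claim follows.
\end{proof}

\subsection{Renormalization}

Put $n_0=0$, and for $i\ge1$ let
\[
L_i=L_0^{30^i},\qquad n_i=600\cdot30^i,
\]
so that $\lambda^{n_i}\ge L_i^{300}$. Fix an integer $j_0$ with $31\cdot30^{2-j_0}\le\delta$. The numbers $n_i$ do not depend on $b$. Hence, for $b$ small,
\begin{equation}\label{eq:small}
\exp\{(2C_0+10)\,n_{i+j_0}\}\le L_i^{s/10}\qquad\text{for all }i\ge0.
\end{equation}

Call $r\in\Z$ an \emph{$i$-point} if all charges in $(r-2n_i,r]$ are positive. An \emph{$i$-block} is an interval $(r,r']$ between consecutive $i$-points. The $0$-blocks are single particles, and for $j>i$ every $j$-block is a union of $i$-blocks. We define weights $w\ge1$ recursively. For the $0$-block consisting of particle $k$, let
\[
w=\exp\{C_0+1+\beta\ind_{c_k=-1}\}.
\]
For a $j$-block $B$ and $i<j$, let $\Pi_i(B)$ be the product of the weights of the $i$-blocks in $B$. For an $(i+1)$-block $B$, let
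\begin{equation}\label{eq:rec}
w(B)=1+L_{i+1}^{-1/2}\,\Pi_i(B).
\end{equation}
The weight bounds both the cost and the duration of a crossing.

\begin{lemma}\label{lem:weights}
Let $i\ge0$.
\begin{enumerate}
\item[(i)] For every $i$-block $B=(r,r']$ there is an integer $\tau\ge r'-r$ such that
\[
\exp\{H(r-n_i,r'-n_i;\tau)+\tau L_i^{-28}\}\le w(B).
\]
\item[(ii)] If $i<j\le i+j_0$, then for every $j$-block $B=(r,r']$ there is an integer $\tau\ge r'-r+2n_j$ such that
\[
\exp\{H(r-2n_j,r';\tau)+\tau L_i^{-28}\}\le L_i\,\Pi_i(B).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=0$, statement (i) holds with $\tau=1$, by Lemma \ref{lem:crude}.

Next we show that (i) implies (ii) at the same level $i$. Go from $r-2n_j$ to $r-n_i$ one particle at a time. Then go to $r'-n_i$, using (i) for each $i$-block in $B$. Finally go to $r'$ one particle at a time. There are $2n_j$ single steps, and each crosses a positive charge in time one at cost at most $C_0$. Subadditivity gives the bound $e^{2(C_0+1)n_j}\Pi_i(B)$, and \eqref{eq:small} gives (ii).

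It remains to deduce (i) at level $i+1$ from (ii) at level $i$. Let $B=(r,r']$ be an $(i+1)$-block, and write $L=L_{i+1}$ and $n=n_{i+1}$. Take $\tau$ from (ii), and put $H=H(r-2n,r';\tau)$. Then
\[
\exp\{H+\tau L_i^{-28}\}\le L^{1/4}\,\Pi_i(B).
\]

\emph{Case 1: $\tau\le L$.} We use the duration $L^{27}$. Lemma \ref{lem:retry}, with $k=r-n$ and $l=r'-n$, gives
\[
\exp\{H(r-n,r'-n;L^{27})+L^{-1}\}\le e^{1/L}\big(1+L^{-3/4}\Pi_i(B)\big)\le w(B).
\]

\emph{Case 2: $\tau>L=L_i^{30}$.} We keep the duration $\tau$. By monotonicity, $H(r-n,r'-n;\tau)\le H$. Also $\tau(L_i^{-28}-L^{-28})\ge L_i^2/2\ge\log L$. Hence
\[
\exp\{H(r-n,r'-n;\tau)+\tau L^{-28}\}\le L^{-3/4}\,\Pi_i(B)\le w(B).\qedhere
\]
\end{proof}

We now average over the charges. Read them from left to right, starting at any fixed particle, until the first run of $2n_i$ positive charges is complete. The $i$-blocks which follow are i.i.d.\ words, and the weight of a block is a function of its word. In the next lemma, expectations refer to the law of such a word.

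\begin{lemma}\label{lem:moment}
For $i\ge1$, an $i$-block $B$ satisfies $\mu_i:=\E[w(B)^s]\le1+L_i^{-s/4}$. If $1\le i<j\le i+j_0$, then a $j$-block $B$ satisfies $\E[\Pi_i(B)^s]\le L_i^{s/10}$.
\end{lemma}

\begin{proof}
Since $s<1$, the recursion \eqref{eq:rec} gives
\begin{equation}\label{eq:mu}
\mu_{i+1}\le1+L_{i+1}^{-s/2}\,\E[\Pi_i(B)^s],
\end{equation}
where $B$ is an $(i+1)$-block.

A $1$-block is either a single positive charge, or it consists of $a\ge1$ negative charges, each followed by at most $2n_1$ positive ones. Summing over these words gives
\[
\E[\Pi_0(B)^s]\le e^{C_0+1}+\sum_{a\ge1}\Big((2n_1+1)\,e^{(C_0+1)(2n_1+1)}\,q\,b^{-s}\Big)^a .
\]
As $qb^{-s}\le b^\delta$, this is at most $2e^{C_0+1}$ for small $b$. The bound on $\mu_1$ follows from \eqref{eq:mu}.

Suppose that the bound on $\mu_i$ holds, and let $i<j\le i+j_0$. Starting from a $j$-point, divide the following $i$-blocks into groups of $d=2n_j$. Call a group \emph{clean} if each of its blocks is a single positive charge. This has probability $p=(1-q)^d\ge4^{-n_j}$. A clean group ends at a $j$-point, so the $j$-block ends no later than the first clean group. Since all weights are at least one,
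\[
\E[\Pi_i(B)^s]\le\sum_{a\ge0}(\mu_i^d-p)^a\,\mu_i^d .
\]
By \eqref{eq:small} we have $dL_i^{-s/4}\le p/4$, so that $\mu_i^d\le1+p/2$. The sum is therefore at most $3/p\le L_i^{s/10}$. Taking $j=i+1$ and using \eqref{eq:mu} gives the bound on $\mu_{i+1}$, which completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:trans}}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $t$ be large. Choose $j$ with $L_{j-1}\le t<L_j$, and put $i=j-j_0$, $L=L_{i+1}$ and $n=n_j$. Then
\begin{equation}\label{eq:scales}
t^{30^{1-j_0}}\le L\le t^{\delta/31},\qquad \lambda^n\ge t^{300},\qquad 4^n\le t^{s/10}.
\end{equation}

\textbf{The charges.} Put $K=\lceil t^{s/2}\rceil$ and $J=\lfloor t^s\rfloor$. Read the charges starting from particle $-K$, and let $r_0$ be the particle which completes the first run of $2n$ positive charges. Let $r_1<\dots<r_J$ be the next $j$-points, and put $B_a=(r_{a-1},r_a]$. We claim that, with probability at least $1-2L^{-s}$,
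\begin{equation}\label{eq:good}
r_0\le0\qquad\text{and}\qquad\sum_{a=1}^J\Pi_i(B_a)\le tL^2 .
\end{equation}
The first condition fails with probability at most $(1-4^{-n})^{\lfloor K/2n\rfloor}$, which decays faster than any power of $t$. By Lemma \ref{lem:moment}, the $s$-th moment of the sum is at most $JL^s$. So the second condition fails with probability at most $L^{-s}$. From now on we fix charges which satisfy \eqref{eq:good}.

\textbf{The schedule.} Let $\tau_a$ be the duration given by Lemma \ref{lem:weights}(ii) for $B_a$, and put $H_a=H(r_{a-1}-2n,r_a;\tau_a)$. Then $e^{H_a}\le L\,\Pi_i(B_a)$, and $\tau_a\le L_i^{28}\log(tL^3)\le L$. Put $m_a=\lceil L^{26}e^{H_a}\rceil$. Starting at time $0$, allot $m_1$ consecutive time intervals of length $\tau_1$ to $B_1$, then $m_2$ intervals of length $\tau_2$ to $B_2$, and so on. This schedule depends only on the charges. Its total length is
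\[
\sum_am_a\tau_a\le2L^{28}\sum_a\Pi_i(B_a)\le2L^{30}t\le t^{1+\delta}.
\]

Call an interval $[u,u+\tau_a]$ allotted to $B_a$ \emph{successful} if the walk from $(r_{a-1}-2n,u)$ has label at least $r_a$ at time $u+\tau_a$. Under $P^\sigma$, different intervals are successful independently. By Lemma \ref{lem:many} and stationarity, the success probabilities for $B_a$ add up to at least $L^{23}$, except with probability $e^{-L}$. So every block has a successful interval, except with probability at most $2Je^{-L}$.

\textbf{No backtracking.} Consider the walks from $(r_a,u)$, for $0\le a\le J$ and integers $0\le u\le t^2$. By Lemma \ref{lem:barrier} and \eqref{eq:scales}, except with probability at most $t^{-1}$, none of them reaches its respective label $r_a-2n$ by time $t^2$.

Suppose that both of these events occur, and consider the walk from $(0,0)$. Its initial label is at least $r_0$. Once its label is at least $r_{a-1}$ at an integer time, monotonicity keeps it above $r_{a-1}-2n$ until time $t^2$. It therefore has label at least $r_a$ at the end of a successful interval of $B_a$. By induction on $a$,
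\[
\ell_u\ge r_J-2n\ge J-K-2n\ge t^s/2\qquad\text{for all }u\in[t^{1+\delta},t^2].
\]
By \eqref{eq:scales}, the total exceptional probability is at most a fixed negative power of $t$. We apply Borel--Cantelli along the powers of two. Since $s/(1+\delta)>s-\delta$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
Put $\delta=\e/4$. Choose $b_0\le2^{-1/\delta}$ so that Proposition \ref{prop:lower} applies for $b<b_0$ and every $s\in(0,1)$ which is a multiple of $\delta$. Given $\kappa_*\in[\e,1]$, choose such an $s$ in $[\kappa_*-3\delta,\kappa_*-2\delta]$. Then
\[
q=\lambda^{-\kappa_*}\le(2b)^{\kappa_*}\le b^{\kappa_*-\delta}\le b^{s+\delta}.
\]
By Proposition \ref{prop:lower} and Section \ref{sec:notation}, $\PP$-almost surely $X_t-Y_0(t)\ge\ell_t\ge t^{\kappa_*-\e}$ for large $t$. Together with \eqref{eq:upper}, this proves \eqref{eq:two}. The remaining claims follow from \eqref{eq:tag}.
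\end{proof}

\section{Limiting distributions for the hard-point gas}

Let $\xi_n=X_n-X_{n-1}$. Let $\epsilon_n\in\{0,1\}$ be the occupation variable, at time $n-1$, of the edge crossed in this step. Since $X_n+n$ is even, the vertex $X_n$ is not updated between times $n-1$ and $n$. Hence the label $\ell_n=h_n(X_n)$ satisfies $\ell_n-\ell_{n-1}=\epsilon_n\xi_n$. Put
\[
N_n=\sum_{i\le n}\epsilon_i,\qquad M_n=\sum_{i\le n}(\epsilon_i-\theta)\xi_i .
\]

\begin{lemma}\label{lem:fresh}
Given $\omega$, $\xi_1,\dots,\xi_n$ and $\epsilon_1,\dots,\epsilon_{n-1}$, the variable $\epsilon_n$ is Bernoulli with mean $\theta$. Consequently $M$ is a martingale whose increments are bounded and have conditional variance $\theta(1-\theta)$, the jump chain $Z$ of $\ell$ is a RWRE in the environment $\omega$, and
\begin{equation}\label{eq:dec}
\theta X_n=Z_{N_n}-M_n .
\end{equation}
\end{lemma}

\begin{proof}
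Each update exchanges two occupation variables, so these variables travel in straight lines. If $x+n$ is even, then at time $n$ the edge to the right of $x$ holds the initial value of the edge $\{x+n,x+n+1\}$. The edge to the left of $x$ holds the initial value of $\{x-n-1,x-n\}$.

A step to the right increases $X_n+n$ by two and leaves $X_n-n$ unchanged. A step to the left decreases $X_n-n$ by two and leaves $X_n+n$ unchanged. So no initial occupation variable is read twice. Moreover, the law of the next step depends only on $\omega(\ell_n)$, and $\ell_n$ is determined by the previous steps and the variables already read. This proves the first claim.

It follows that, given $\omega$, the label moves from $k$ to $k+1$ with probability $\theta\omega(k)$, moves to $k-1$ with probability $\theta(1-\omega(k))$, and otherwise stays at $k$. Finally, \eqref{eq:dec} is the identity $\ell_n=\theta X_n+M_n$.
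\end{proof}

The two terms on the right of \eqref{eq:dec} are dependent. For $\kappa\in[0,2]$ this matters only at $\kappa=1/2$, where their fluctuations have the same order.

\begin{lemma}\label{lem:joint}
If $\kappa=1/2$, then $n^{-1/2}(\ell_n,M_n)\Rightarrow(\sqrt\theta\,\Mit_{1/2},\sqrt{\theta(1-\theta)}\,\Phi)$, where $\Mit_{1/2}$ and $\Phi$ are independent.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:static}(i) we may replace $\ell_n$ by $\ell_n^*=\max_{i\le n}\ell_i$. It is enough to show that, for all $y\in\mathbb R$ and $z>0$,
\begin{equation}\label{eq:joint}
\E\big[e^{yM_n/\sqrt n}\,\ind_{\ell_n^*\ge z\sqrt n}\big]\to e^{y^2\theta(1-\theta)/2}\,P(\sqrt\theta\,\Mit_{1/2}\ge z).
\end{equation}

Let $\psi(u)=\E[e^{u(\epsilon_1-\theta)}]$, and put
\[
D_n=e^{yM_n/\sqrt n}\prod_{i\le n}\psi(y\xi_i/\sqrt n)^{-1}.
\]
The product converges to $e^{-y^2\theta(1-\theta)/2}$, uniformly over paths. By Lemma \ref{lem:fresh}, $\mathbb Q_n=D_n\PP$ is a probability measure, and $\sup_n\E[D_n^2]<\infty$. In particular, $N_n/n\to\theta$ in $\mathbb Q_n$-probability.

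Under $\mathbb Q_n$ the law of $\omega$ and the conditional laws of the steps are unchanged. For $i\le n$, given $\xi_i=\pm1$ and the past, $\epsilon_i$ is Bernoulli with a deterministic mean $\theta_\pm=\theta+O(n^{-1/2})$. So up to time $n$, the jump chain of $\ell$ is a RWRE in which every $\rho_k$ is replaced by $e^\eta\rho_k$, where $\eta=\log(\theta_-/\theta_+)=O(n^{-1/2})$. Let $T_K^\eta$ be the hitting time of $K=\lceil z\sqrt n\rceil$ for this RWRE.

Couple it with the original RWRE so that the two walks stay ordered. Then $T_K^\eta-T_K$ has a fixed sign. The quenched mean of $T_K$ is given by the classical formula \cite{Sol}
\[
E^\omega[T_K]=K+2\sum_{k=0}^{K-1}\sum_{l\ge1}\rho_k\rho_{k-1}\cdots\rho_{k-l+1}.
\]
Fix $s\in(1/3,1/2)$, so that $\langle\rho_0^s\rangle<1$. For large $n$, Jensen's inequality and the subadditivity of $x\mapsto x^s$ give
\[
\E|T_K^\eta-T_K|^s\le2K\sum_{l\ge1}\langle\rho_0^s\rangle^l\,|e^{\eta l}-1|^s\le CK|\eta|^s=O(n^{(1-s)/2})=o(n^s).
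\]
Thus $T_K^\eta/n$ and $T_K/n$ have the same limiting distribution, which is continuous by Theorem \ref{thm:static}(ii). The event $\{\ell_n^*\ge K\}$ is the event that the jump chain reaches $K$ within $N_n$ steps. Therefore
\[
\lim_n\mathbb Q_n(\ell_n^*\ge z\sqrt n)=\lim_n\PP(T_K\le\theta n)=P(\sqrt\theta\,\Mit_{1/2}\ge z),
\]
and \eqref{eq:joint} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gas}]
Almost surely $N_n/n\to\theta$, and $M_n=O(\sqrt{n\log n})$ by Azuma's inequality. So \eqref{eq:dec} and Theorem \ref{thm:static}(i) give the speed, and also transience for $\kappa>1/2$.

\textbf{Case $\kappa<1/2$.} Here $Z_{N_n}=o(\sqrt n)$ almost surely. The martingale central limit theorem for $M$ gives the Gaussian limit. The martingale law of the iterated logarithm \cite{Sto} gives recurrence.

\textbf{Case $1/2<\kappa\le2$.} We have
\[
|\theta X_n-Z_{\lfloor\theta n\rfloor}|\le|N_n-\lfloor\theta n\rfloor|+|M_n|,
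\]
and the right side has mean $O(\sqrt n)$. This is negligible on the scales of Theorem \ref{thm:static}(ii) and (iii), so the stated limits follow.

\textbf{Case $\kappa=1/2$.} The limit follows from Lemma \ref{lem:joint} and \eqref{eq:dec}. It gives positive mass to both half-lines. Hence the events $\{\limsup X_n=\infty\}$ and $\{\liminf X_n=-\infty\}$ both have positive probability.

Cut the sequence $(\xi_n,\epsilon_n)$ at the times when $\ell$ first reaches a label below which it never goes again. Each piece uses only the marks between two successive such labels. As for the usual regeneration structure \cite{SZ}, the pieces after the first are i.i.d. The two events above are tail events of this sequence, so both have probability one.
\end{proof}

\section{Examples}

\begin{example}[Two-species exclusion]
Take $b=\gamma=1/100$ and any density $\theta$. Then $\lambda=50.5$. By Theorem \ref{thm:trap}, the speed is zero for every $q\in[0.02,0.98]$. For every $q\in[0.38,0.62]$ the walk is recurrent and converges, on the scale $t^{1/4}$, to a fractional Brownian motion. For the walk on the one-species exclusion process studied in \cite{CKR}, the speed vanishes for at most one density, however slow the dynamics is.
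\end{example}

\begin{example}[Hard-point gas with two marks]
Let $\omega(k)=1/5$ with probability $q$, and $\omega(k)=9/10$ otherwise. Then $\rho_k\in\{4,1/9\}$, and $\log\rho_k$ is non-lattice. The static walk is transient to the right for $q<\log3/\log6\approx0.613$. The values $\kappa=1/2$, $1$ and $2$ correspond to $q=2/5$, $8/35$ and $16/259$.

By Theorem \ref{thm:gas}, the walk driven by the gas is recurrent and diffusive for $2/5<q<\log3/\log6$, although the static walk is transient. At $q=2/5$ the limit is the sum of a Gaussian and a Mittag-Leffler random variable. For $8/35<q<2/5$ the walk is transient with zero speed and has a Mittag-Leffler limit. For $16/259<q<8/35$ it is ballistic, with superdiffusive stable fluctuations.
\end{example}

\appendix
\section{A concentration estimate for the gap process}

The following lemma combines a Feynman--Kac bound with a local Poincar\'e inequality. This is a standard technique in the study of hydrodynamic limits \cite{KL}. We include the proof because we need a quantitative version in discrete time.

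\begin{lemma}\label{lem:conc}
There is a constant $c_0=c_0(\theta)>0$ with the following property. Let $\gamma\le1\le\tau$, and let $f$ take values in $[0,1]$ and depend on $N$ consecutive gaps. For all $x\in(0,1)$ and all integers $r,m\ge1$,
\[
\PP^\circ\Big(\frac1m\sum_{j=0}^{m-1}f(g(j\tau))\le\E^\circ f-3x\Big)\le\frac2x\,e^{-c_0rx^2}+\exp\Big\{-\frac{c_0\gamma x^2m}{(rN)^2}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be an interval of $R=rN$ gaps, made up of the window on which $f$ depends and $r-1$ translates of it. Let $S$ be the sum of the gaps in $\Lambda$. Write $\bar u$ for the conditional expectation of a function $u$, given $S$ and the gaps outside $\Lambda$.

By exchangeability, $\bar f$ is the conditional expectation of the average of $r$ independent translates of $f$. Jensen's inequality and Hoeffding's lemma give $\PP^\circ(\bar f\le\E^\circ f-x)\le e^{-2rx^2}$. Together with a Chernoff bound for $S$, this shows that the event
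\[
A=\{S\le2R/\theta,\ \bar f\ge\E^\circ f-x\}
\]
satisfies $\PP^\circ(A^c)\le2e^{-c_0rx^2}$. Put $V=(\bar f-f)\ind_A$. Then $|V|\le1$, $\bar V=0$ and
\[
f\ge\E^\circ f-x-V-\ind_{A^c}.
\]
By Markov's inequality, the time average of $\ind_{A^c}$ is at least $x$ with probability at most $\PP^\circ(A^c)/x$. It remains to bound the probability that the time average of $V$ is at least $x$.

Let $P_t$ and $\mathcal E$ be the semigroup and the Dirichlet form of the gap process. Given $S$, the dynamics inside $\Lambda$ is an exclusion process on a segment with fewer than $S+R$ sites. Its spectral gap is at least a constant times $\gamma(S+R)^{-2}$ \cite{Qua}. Hence $\|(u-\bar u)\ind_A\|_2^2\le CR^2\mathcal E(u)/\gamma$. For $\|u\|_2\le1$ it follows that
\[
\E^\circ[Vu^2]=\E^\circ[V(u-\bar u)(u+\bar u)]\le CR\sqrt{\mathcal E(u)/\gamma}.
\]

Let $a\in(0,1]$, and consider the positive self-adjoint operator $\mathcal K=P_{\tau/2}\,e^{aV}P_{\tau/2}$. If $\|u_0\|_2=1$ and $u=P_{\tau/2}u_0$, then the spectral theorem gives $\|u\|_2^2+\tau\mathcal E(u)\le1$. Using $e^{aV}\le1+aV+a^2$, we obtain
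\[
\E^\circ[u_0\,\mathcal Ku_0]=\E^\circ[e^{aV}u^2]\le1-\mathcal E(u)+CaR\sqrt{\mathcal E(u)/\gamma}+a^2\le1+C_1a^2R^2/\gamma,
\]
for a constant $C_1=C_1(\theta)\ge1$. Therefore
\[
\E^\circ\Big[\exp\Big\{a\sum_{j<m}V(g(j\tau))\Big\}\Big]=\E^\circ[\mathcal K^m1]\le\exp\{C_1a^2R^2m/\gamma\}.
\]
Markov's inequality with $a=\gamma x/(2C_1R^2)$ completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Arr} R.~Arratia, \emph{The motion of a tagged particle in the simple symmetric exclusion system on $\Z$}, Ann. Probab. \textbf{11} (1983), 362--373.

\bibitem{ACdCdH} L.~Avena, Y.~Chino, C.~da Costa and F.~den Hollander, \emph{Random walk in cooling random environment: recurrence versus transience and mixed fluctuations}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{58} (2022), 967--1009.

\bibitem{AdC} L.~Avena and C.~da Costa, \emph{A cohesive account on the ergodic behaviours and scaling limits of random walks in cooling random environments}, arXiv:2603.22652.

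\bibitem{ACP} L.~Avena, C.~da Costa and J.~Peterson, \emph{Gaussian, stable, tempered stable and mixed limit laws for random walks in cooling random environments}, arXiv:2108.08396.

\bibitem{AdH} L.~Avena and F.~den Hollander, \emph{Random walks in cooling random environments}, Sojourns in Probability Theory and Statistical Physics III, Springer, 2019, 23--42.

\bibitem{AT} L.~Avena and P.~Thomann, \emph{Continuity and anomalous fluctuations in random walks in dynamic random environments: numerics, phase diagrams and conjectures}, J. Stat. Phys. \textbf{147} (2012), 1041--1067.

\bibitem{BHKT} R.~Baldasso, M.~R.~Hil\'ario, D.~Kious and A.~Teixeira, \emph{Fluctuation bounds for symmetric random walks on dynamic environments via Russo--Seymour--Welsh}, arXiv:2304.05771.

\bibitem{BDS} M.~Bramson, R.~Durrett and R.~H.~Schonmann, \emph{The contact process in a random environment}, Ann. Probab. \textbf{19} (1991), 960--983.

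\bibitem{CKR} G.~Conchon-Kerjan, D.~Kious and P.-F.~Rodriguez, \emph{Sharp threshold for the ballisticity of the random walk on the exclusion process}, arXiv:2409.02096.

\bibitem{dCPX} C.~da Costa, J.~Peterson and Y.~Xie, \emph{Limiting distributions for RWCRE in the sub-ballistic regime and in the critical Gaussian regime}, arXiv preprint, July 2023.

\bibitem{DR} P.~Deheuvels and P.~R\'ev\'esz, \emph{Simple random walk on the line in random environment}, Probab. Theory Related Fields \textbf{72} (1986), 215--230.

\bibitem{DeR} B.~Derrida and M.~Retaux, \emph{The depinning transition in presence of disorder: a toy model}, J. Stat. Phys. \textbf{156} (2014), 268--290.

\bibitem{FGP} A.~Fribergh, N.~Gantert and S.~Popov, \emph{On slowdown and speedup of transient random walks in random environment}, Probab. Theory Related Fields \textbf{147} (2010), 43--88.

\bibitem{Gar} J.~G\"artner, \emph{Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes}, Stochastic Process. Appl. \textbf{27} (1988), 233--260.

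\bibitem{HKT} M.~R.~Hil\'ario, D.~Kious and A.~Teixeira, \emph{Random walk on the simple symmetric exclusion process}, Comm. Math. Phys. \textbf{379} (2020), 61--101.

\bibitem{HS} F.~Huveneers and F.~Simenhaus, \emph{Evolution of a passive particle in a one-dimensional diffusive environment}, Electron. J. Probab. \textbf{28} (2023).

\bibitem{JM} M.~Jara and O.~Menezes, \emph{Symmetric exclusion as a random environment: invariance principle}, Ann. Probab. \textbf{48} (2020), no.~6.

\bibitem{KKS} H.~Kesten, M.~V.~Kozlov and F.~Spitzer, \emph{A limit law for random walk in a random environment}, Compositio Math. \textbf{30} (1975), 145--168.

\bibitem{KL} C.~Kipnis and C.~Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.

\bibitem{KSPPI} \v Z.~Krajnik, J.~Schmidt, V.~Pasquier, T.~Prosen and E.~Ilievski, \emph{Universal anomalous fluctuations in charged single-file systems}, Phys. Rev. Research \textbf{6} (2024), 013260.

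\bibitem{Lig} T.~M.~Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{MKP} M.~Medenjak, K.~Klobas and T.~Prosen, \emph{Diffusion in deterministic interacting lattice systems}, Phys. Rev. Lett. \textbf{119} (2017), 110603.

\bibitem{PS} M.~Peligrad and S.~Sethuraman, \emph{On fractional Brownian motion limits in one dimensional nearest-neighbor symmetric simple exclusion}, ALEA \textbf{4} (2008), 245--255; arXiv:0711.0017.

\bibitem{Qua} J.~Quastel, \emph{Diffusion of color in the simple exclusion process}, Comm. Pure Appl. Math. \textbf{45} (1992), 623--679.

\bibitem{Sol} F.~Solomon, \emph{Random walks in a random environment}, Ann. Probab. \textbf{3} (1975), 1--31.

\bibitem{Sto} W.~F.~Stout, \emph{A martingale analogue of Kolmogorov's law of the iterated logarithm}, Z. Wahrsch. Verw. Gebiete \textbf{15} (1970), 279--290.

\bibitem{SZ} A.-S.~Sznitman and M.~Zerner, \emph{A law of large numbers for random walks in random environment}, Ann. Probab. \textbf{27} (1999), 1851--1869.

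\end{thebibliography}
\end{document}
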